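\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[plainpages=false]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\title[Spherical limits of K\"ahler-Ricci flow]{Spherical limits of K\"ahler-Ricci flow via torus orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wang-Zhu: on a $\mathbf G$-spherical Fano manifold $X$, the K\"ahler-Ricci flow converges to a soliton on a $\mathbf G$-spherical $\mathbb Q$-Fano variety, and this variety is the center of the $\mathbb C^*$-degeneration of $X$ given by a point of the valuation cone. We deduce this from the general compactness and uniqueness theorems for the flow, using Schur's lemma, an elementary property of torus orbits, and the order of vanishing along the center.
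\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the normalized K\"ahler-Ricci (KR) flow on a Fano manifold $X$,
\begin{align}\label{kr-flow}
\frac{\partial \omega_t}{\partial t}=-{\rm Ric}\,(\omega_t)+\omega_t,\qquad \omega_0\in 2\pi c_1(X).
\end{align}
By Cao \cite{Cao}, the solution exists for all time. Its behavior at infinity is the subject of the Hamilton-Tian conjecture \cite{Ti97}, which was settled in \cite{TZh, CW, Bam} (see also \cite{WZ20}). Along subsequences, the flow converges in the Gromov-Hausdorff topology to a possibly singular KR soliton on a $\mathbb Q$-Fano variety $X_\infty$. Chen-Sun-Wang \cite{CSW} showed that all subsequences give the same limit, and that it is reached from $X$ by two successive degenerations. The first of these is generated by the soliton vector field and may have irrational weights. Han-Li \cite{HL} then showed that $X_\infty$ does not depend on $\omega_0$ either.

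More can be said when $X$ has a large symmetry group. For horosymmetric manifolds, Tian-Zhu \cite{TZ} obtained $X_\infty$ from $X$ by one degeneration, through a study of real Monge-Amp\`ere equations. For spherical varieties, Li-Li \cite{LL} classified the equivariant $\mathbb R$-test configurations, determined the first of the two degenerations, and applied this to $X_\infty$. Polystable degenerations were studied by Li-Zhou \cite{LZ}, and Nghiem \cite{Ng} treated the analogous two-step process for asymptotic cones of affine spherical manifolds. Wang-Zhu \cite[Theorem 1.1]{WZ} proved that one degeneration suffices for every spherical Fano manifold. Our aim is to give a simpler proof of their theorem.

\begin{thm}\label{main}
Let $\mathbf G$ be a connected complex reductive group and $X$ a $\mathbf G$-spherical Fano manifold. For any initial metric $\omega_0\in 2\pi c_1(X)$, the Gromov-Hausdorff limit $X_\infty$ of \eqref{kr-flow} has the following properties.
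\begin{enumerate}
\item It is a $\mathbf G$-spherical $\mathbb Q$-Fano variety, and it carries a (singular) KR soliton.
\item As a $\mathbf G$-variety, it is the center of the torus $\mathbb C^*$-degeneration of $X$ induced by an integral point $\Lambda$ of the valuation cone $\mathcal V_{\mathbb R}$.
\end{enumerate}
\end{thm}

The cone $\mathcal V_{\mathbb R}$ lies in a quotient of the Lie algebra of a maximal torus of $\mathbf G$. Its definition, and that of the degeneration induced by $\Lambda$, are recalled in Section 4.

\begin{rem}\label{inputs}
We quote two theorems about the flow. Both hold on every Fano manifold, neither involves a group action, and both are also inputs of \cite{WZ}. The first is the compactness theorem (Theorem \ref{compact}), which provides the $\mathbb Q$-Fano structure and the soliton. The second is the uniqueness of $X_\infty$ (Theorem \ref{unique}), whose proof rests on the two-step degeneration. As in \cite{WZ}, it allows one to choose $\omega_0$ invariant under a maximal compact subgroup $\mathbf K\subset\mathbf G$, and we use it for nothing else. For such $\omega_0$, our argument proves (1) and (2) for every sequential limit from Theorem \ref{compact} alone.
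\end{rem}

The proof in \cite{WZ} follows the soliton vector field. It first makes the two-step degeneration equivariant, using the asymptotics of the $L^2$-inner products, a reductivity theorem and Luna's slice theorem. It then classifies special equivariant degenerations with real weights, by rational approximation and Delcroix's classification via colored fans \cite{Del2}, and locates the first step by means of the H-invariant. Finally the soliton vector field is perturbed repeatedly until the limit becomes $X_\infty$.

Our proof uses none of these steps, and the soliton vector field does not appear in it. It goes as follows.
\begin{itemize}
\item[(a)] The module $H^0(X,K_X^{-l})$ is multiplicity-free. By Schur's lemma, the Kodaira images of $X$ along a $\mathbf K$-invariant flow stay in one orbit of a torus which commutes with $\mathbf G$.
\item[(b)] Up to a torus element, the limit of any such sequence is the limit of a one-parameter subgroup (1-PS). One finds the 1-PS by rounding one late term of the sequence to a suitable lattice point. Hence $X_\infty$ is the center of an equivariant $\mathbb C^*$-degeneration.
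\item[(c)] The order of vanishing along the center is a $\mathbf G$-invariant valuation, that is, a point $\Lambda$ of the valuation cone. Evaluating it on highest weight vectors identifies the degeneration and shows that the center is spherical.
\end{itemize}

Each ingredient has a precedent, and our contribution is to show that they suffice. Observation (a) is due to Wang-Zhu \cite[Lemma 6.1]{WZ}. Torus actions on moduli of spherical varieties were studied earlier by Alexeev-Brion \cite{AB1, AB2}. The statement in (b) is a classical form of the Hilbert-Mumford criterion for tori (cf. \cite{Bir, Ful}). It replaces both the two-step degeneration and the iteration in \cite[Lemma 6.2]{WZ}, which is the closest earlier argument. Step (c) uses the relation between test configurations and valuations in \cite[Section 4]{BHJ}, and its conclusion is also contained in the classifications of \cite{Del1, Del2, LL}. We prove all three steps in full.

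Section 2 contains step (b). In Section 3 we state the two theorems on the flow. Section 4 contains step (c). In Section 5 we carry out step (a) and conclude.

\section{Equivariant $\mathbb C^*$-degenerations and torus orbits}

Varieties are reduced and irreducible, and fibers are taken as schemes. Let $X$ be a normal projective $\mathbf G$-variety with an ample $\mathbf G$-linearized line bundle $L$.

\begin{defi}\label{degeneration}
A $\mathbf G$-equivariant $\mathbb C^*$-degeneration of $(X,L)$ is a normal variety $\mathcal X$ with a flat projective morphism $z:\mathcal X\to\mathbb C$ and a relatively ample line bundle $\mathcal L$, together with
\begin{enumerate}
\item an action of $\mathbf G\times\mathbb C^*$ on $(\mathcal X,\mathcal L)$ for which $z$ is $\mathbf G$-invariant and $\mathbb C^*$-equivariant;
\item a $\mathbf G$-equivariant identification of the polarized fiber over $1$ with $(X,L)$.
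\end{enumerate}
The fiber $\mathcal X_0=z^{-1}(0)$ is the center. The degeneration is special if $\mathcal X_0$ is $\mathbb Q$-Fano.
\end{defi}

Suppose that $\mathbf G$ acts linearly on $\mathbb C^{N+1}$, that $X\subset\mathbb P^N$ is $\mathbf G$-stable and that $L=\mathcal O(1)|_X$. Let $\mathbf{Hilb}$ be the Hilbert scheme of subschemes of $\mathbb P^N$ with the Hilbert polynomial of $X$. By its construction, $\mathbf{Hilb}$ is a closed invariant subscheme of $\mathbb P(W)$ for a finite-dimensional algebraic representation $W$ of ${\rm GL}(N+1,\mathbb C)$. Limits in $\mathbf{Hilb}$ refer to the classical topology. We recall a standard construction.

\begin{lem}\label{family}
Let $\tau:\mathbb C^*\to{\rm GL}(N+1,\mathbb C)$ be a 1-PS commuting with $\mathbf G$. If $[Y]=\lim_{z\to0}\tau(z)\cdot[X]$ represents a normal variety $Y$, then $Y$ is the center of a $\mathbf G$-equivariant $\mathbb C^*$-degeneration of $(X,L)$.
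\end{lem}

\begin{proof}
The map $z\mapsto\tau(z)\cdot[X]$ extends to a morphism $\mathbb C\to\mathbf{Hilb}$. Let $\mathcal X\subset\mathbb P^N\times\mathbb C$ be the pullback of the universal family and let $\mathcal L=\mathcal O(1)|_{\mathcal X}$. Then $\mathcal X_0=Y$. By flatness, $\mathcal X$ is the closure of
$$\{(\tau(z)x,z)\,|\,x\in X,\ z\in\mathbb C^*\}\cong X\times\mathbb C^*.$$
So it is a variety, and it is stable under the action $(g,c)\cdot(x,z)=(g\tau(c)x,cz)$ of $\mathbf G\times\mathbb C^*$, which lifts to $\mathcal L$. It is normal because it is flat over $\mathbb C$ with normal fibers \cite[Theorem 23.9 and its Corollary]{Mat}.
\end{proof}

For $u\in\mathbb R^r$, $\xi\in\mathbb Z^r$ and $z\in\mathbb C^*$, we write
$$e^{-u}=(e^{-u^1},\dots,e^{-u^r}),\qquad z^\xi=(z^{\xi^1},\dots,z^{\xi^r})$$
for the corresponding elements of $(\mathbb C^*)^r$.

\begin{lem}\label{orbit}
Let $W$ be a finite-dimensional algebraic representation of $(\mathbb C^*)^r$. Suppose that $x,y\in\mathbb P(W)$ and $e^{-u_i}\cdot x\to y$ for a sequence $u_i\in\mathbb R^r$. Then there are $b\in\mathbb R^r$ and $\xi\in\mathbb Z^r$ such that
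$$y=e^{-b}\cdot\lim_{z\to0}z^\xi\cdot x.$$
\end{lem}

\begin{proof}
Diagonalize the action and choose a standard affine chart containing $y$. The chart is open and invariant, so it contains $x$. In it, $e^{-u}\cdot x$ has coordinates $e^{-\langle w_\alpha,u\rangle}x_\alpha$ with $w_\alpha\in\mathbb Z^r$. We discard the indices with $x_\alpha=0$, since these coordinates vanish on the orbit closure of $x$. Split the remaining indices into
$$I=\{\alpha\,|\,y_\alpha\neq0\},\qquad J=\{\alpha\,|\,y_\alpha=0\}.$$
Then $\langle w_\alpha,u_i\rangle$ converges for $\alpha\in I$ and tends to $+\infty$ for $\alpha\in J$.

By the first property, the $u_i$ stay within bounded distance of the subspace
$$Q=\{u\in\mathbb R^r\,|\,\langle w_\alpha,u\rangle=0\text{ for all }\alpha\in I\}.$$
As $Q$ is rational, $Q\cap\mathbb Z^r$ is a lattice of full rank in $Q$. So we can write
\begin{align}\label{round}
u_i=\xi_i+b_i,\qquad \xi_i\in Q\cap\mathbb Z^r,\quad b_i\text{ bounded}.
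\end{align}
Pass to a subsequence with $b_i\to b$. Then $y_\alpha=e^{-\langle w_\alpha,b\rangle}x_\alpha$ for $\alpha\in I$, while $\langle w_\alpha,\xi_i\rangle\to+\infty$ for $\alpha\in J$. Take $\xi=\xi_i$ with $i$ so large that $\langle w_\alpha,\xi\rangle>0$ for all $\alpha\in J$. The point $\lim_{z\to0}z^\xi\cdot x$ has coordinates $x_\alpha$ for $\alpha\in I$ and $0$ for $\alpha\in J$. Hence $e^{-b}$ maps it to $y$.
\end{proof}

\section{K\"ahler-Ricci flow and Kodaira embeddings}

In this section $X$ is any Fano manifold, of dimension $n$, and $\omega_t$ solves \eqref{kr-flow}. Let $h_t$ be a Hermitian metric on $K_X^{-1}$ with curvature $\omega_t$. It defines an inner product on $H^0(X,K_X^{-l})$,
\begin{align}\label{inner}
H_t(s,s')=\int_X\langle s,s'\rangle_{h_t^{\otimes l}}\,\omega_t^n.
\end{align}
The metric $h_t$ is unique up to a constant factor, which does not affect the Kodaira maps given by $H_t$-orthonormal bases.

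The first theorem that we quote is the Hamilton-Tian conjecture combined with the partial $C^0$-estimate. It is due to Chen-Wang \cite{CW}, with the method of Donaldson-Sun \cite{DS}. For the formulation in terms of the Hilbert scheme, see the summary at the beginning of \cite[Section 3.2]{CSW}.

\begin{thm}\label{compact}
There is an integer $l>0$, with $K_X^{-l}$ very ample, such that every sequence of times tending to infinity has a subsequence $t_i$ with the following properties.
\begin{enumerate}
\item $(X,\omega_{t_i})$ converges in the Gromov-Hausdorff topology to a $\mathbb Q$-Fano variety $X_\infty$ with a (singular) KR soliton. In particular, $X_\infty$ is normal.
\item The images of $X$ in $\mathbb P^N$ under the embeddings given by suitable $H_{t_i}$-orthonormal bases of $H^0(X,K_X^{-l})$ converge in $\mathbf{Hilb}$ to a subscheme isomorphic to $X_\infty$.
\end{enumerate}
\end{thm}

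The second is \cite[Theorem 1.2]{CSW} together with \cite[Corollary 1.4]{HL}.

\begin{thm}\label{unique}
Up to isomorphism, the variety $X_\infty$ depends neither on the sequence $t_i$ nor on the initial metric $\omega_0\in2\pi c_1(X)$.
\end{thm}

The only other fact that we need about the flow is that it preserves symmetry.

\begin{lem}\label{invariant}
Let a compact Lie group $\mathbf K$ act on $X$ by biholomorphisms, and on $K_X^{-1}$ by the canonical lift. If $\omega_0$ is $\mathbf K$-invariant, then so is every $H_t$.
\end{lem}

\begin{proof}
The solution of \eqref{kr-flow} is unique, so $\omega_t$ is $\mathbf K$-invariant. For $g\in\mathbf K$, the metrics $g^*h_t$ and $h_t$ then have the same curvature, so $g^*h_t=c(g)h_t$ for a constant $c(g)>0$. The map $c:\mathbf K\to\mathbb R_{>0}$ is a continuous homomorphism, hence trivial. Now use \eqref{inner}.
\end{proof}

\section{Torus $\mathbb C^*$-degenerations of $\mathbf G$-spherical varieties}

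\subsection{Multiplicities and the valuation cone}

Fix a Borel subgroup $\mathbf B\subset\mathbf G$ and a maximal torus $\mathbf T\subset\mathbf B$. A normal $\mathbf G$-variety is spherical if $\mathbf B$ has an open orbit in it. A $\mathbf G$-module is multiplicity-free if its irreducible summands are pairwise non-isomorphic. Equivalently, any two $\mathbf B$-eigenvectors of the same weight are proportional. The following criterion goes back to Vinberg-Kimelfeld \cite{VK} (cf. \cite[Theorem 25.1]{Tim}). We include the usual proof.

\begin{lem}\label{mf}
Let $Y$ be a normal projective $\mathbf G$-variety with an ample $\mathbf G$-linearized line bundle $L$. If $Y$ is spherical, then $H^0(Y,L^k)$ is multiplicity-free for all $k\ge1$. If $H^0(Y,L^k)$ is multiplicity-free for all large $k$, then $Y$ is spherical.
\end{lem}

\begin{proof}
The ratio of two $\mathbf B$-eigensections of the same weight is a $\mathbf B$-invariant rational function. It is constant if $\mathbf B$ has an open orbit.

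Conversely, let $f\neq0$ be a $\mathbf B$-invariant rational function. For large $k$, the sections $s\in H^0(Y,L^k)$ such that $fs$ is regular form a nonzero $\mathbf B$-stable subspace. It contains a $\mathbf B$-eigenvector $s$ by the Lie-Kolchin theorem. Since $s$ and $fs$ have the same weight, $f$ is constant. By Rosenlicht's theorem, invariant rational functions separate general orbits. Hence $\mathbf B$ has an open orbit.
\end{proof}

Now let $X$ be a projective $\mathbf G$-spherical variety. The weights of the $\mathbf B$-eigenfunctions in $\mathbb C(X)$ form a sublattice $\mathfrak M$ of the character lattice of $\mathbf T$. For $\lambda\in\mathfrak M$, the eigenfunction $f_\lambda$ is unique up to a scalar. Put $\mathfrak N={\rm Hom}(\mathfrak M,\mathbb Z)$. Then $\mathfrak N_{\mathbb R}$ is a quotient of the real span of the cocharacters in ${\rm Lie}(\mathbf T)$.

A valuation $\nu:\mathbb C(X)^*\to\mathbb Q$, zero on constants and possibly trivial, defines the point $\lambda\mapsto\nu(f_\lambda)$ of $\mathfrak N_{\mathbb Q}$. The valuation cone $\mathcal V$ is the set of points which come from $\mathbf G$-invariant valuations, and $\mathcal V_{\mathbb R}$ is its closure in $\mathfrak N_{\mathbb R}$ (cf. \cite{K, Tim}). We need only this definition.

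Let $L$ be an ample $\mathbf G$-linearized line bundle on $X$ with $H^0(X,L)\neq0$, and fix a $\mathbf B$-eigensection $s_0$ of $L$, of weight $\mu_0$. By Lemma \ref{mf},
\begin{align}\label{decomposition}
R_k:=H^0(X,L^k)=\bigoplus_{\lambda\in\Delta_k}V_{k,\lambda},
\end{align}
where $\Delta_k$ is a finite set of characters and $V_{k,\lambda}$ is irreducible of highest weight $\lambda+k\mu_0$. Let $s_{k,\lambda}\in V_{k,\lambda}$ be a highest weight vector. Then $s_{k,\lambda}/s_0^k$ is a $\mathbf B$-eigenfunction of weight $\lambda$. Thus $\Delta_k\subset\mathfrak M$ and, after scaling,
\begin{align}\label{highest}
s_{k,\lambda}=f_\lambda\, s_0^k.
\end{align}

\subsection{Degenerations with normal center}

Let $(\mathcal X,\mathcal L)$ be a $\mathbf G$-equivariant $\mathbb C^*$-degeneration of $(X,L)$. The $\mathbb C^*$-action identifies its restriction over $\mathbb C^*$ with $(X,L)\times\mathbb C^*$, where $\mathbf G$ acts on the first factor and $\mathbb C^*$ on the second. So we have an inclusion of $\mathbf G\times\mathbb C^*$-modules
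\begin{align}\label{laurent}
H^0(\mathcal X,\mathcal L^k)\subset R_k[z,z^{-1}]=\bigoplus_{\lambda\in\Delta_k,\ p\in\mathbb Z}z^{-p}\,V_{k,\lambda}.
\end{align}
These submodules determine the degeneration, since $\mathcal X={\rm Proj}\bigoplus_{k\geq0}H^0(\mathcal X,\mathcal L^k)$.

\begin{defi}\label{torus}
We call $(\mathcal X,\mathcal L)$ the torus $\mathbb C^*$-degeneration induced by $\Lambda\in\mathcal V\cap\mathfrak N$ if there is an integer $C$ such that, for all $k\geq1$,
\begin{align}\label{rees}
H^0(\mathcal X,\mathcal L^k)=\bigoplus_{\lambda\in\Delta_k}\ \bigoplus_{p\,\leq\,\Lambda(\lambda)+kC}z^{-p}\,V_{k,\lambda}.
\end{align}
\end{defi}

In this case $\mathbb C^*$ acts with weight $\Lambda(\lambda)+kC$ on the copy of $V_{k,\lambda}$ on the center. So this is the degeneration attached to the affine function $\Lambda+C$ in \cite[Theorem 4.1]{Del2} and \cite[Section 4.2]{WZ}. Changing $s_0$ only changes $C$, and changing $C$ only twists the $\mathbb C^*$-action on $\mathcal L$ by a character. Hence the $\mathbf G\times\mathbb C^*$-variety $\mathcal X$ is determined by $\Lambda$.

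\begin{prop}\label{center}
Let $(\mathcal X,\mathcal L)$ be a $\mathbf G$-equivariant $\mathbb C^*$-degeneration of $(X,L)$ whose center $\mathcal X_0$ is a normal variety. Then it is the torus $\mathbb C^*$-degeneration induced by some $\Lambda\in\mathcal V\cap\mathfrak N$, and $\mathcal X_0$ is $\mathbf G$-spherical.
\end{prop}

\begin{proof}
The center is a $\mathbf G$-stable prime divisor of the normal variety $\mathcal X$. So the order of vanishing $\nu$ along it is a $\mathbf G$-invariant, integer-valued valuation of $\mathbb C(\mathcal X)=\mathbb C(X)(z)$. Its restriction to $\mathbb C(X)$ defines a point
$$\Lambda\in\mathcal V\cap\mathfrak N,\qquad \Lambda(\lambda)=\nu(f_\lambda).$$
We have $\nu(z)=1$ because $\mathcal X_0$ is reduced. Let $C$ be the order of $s_0$ along $\mathcal X_0$, as a rational section of $\mathcal L$.

The summands in \eqref{laurent} are pairwise non-isomorphic irreducible $\mathbf G\times\mathbb C^*$-modules. Therefore $H^0(\mathcal X,\mathcal L^k)$ is the sum of those $z^{-p}V_{k,\lambda}$ for which $z^{-p}s_{k,\lambda}$ is regular on $\mathcal X$. As $\mathcal X$ is normal, this means that $z^{-p}s_{k,\lambda}$ has no pole along $\mathcal X_0$. By \eqref{highest}, its order along $\mathcal X_0$ is
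$$-p+\Lambda(\lambda)+kC.$$
This proves \eqref{rees}.

For large $k$, Serre vanishing and \eqref{rees} give isomorphisms of $\mathbf G$-modules
$$H^0(\mathcal X_0,\mathcal L^k|_{\mathcal X_0})\cong H^0(\mathcal X,\mathcal L^k)/zH^0(\mathcal X,\mathcal L^k)\cong\bigoplus_{\lambda\in\Delta_k}V_{k,\lambda}.$$
Hence $\mathcal X_0$ is spherical by Lemma \ref{mf}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathbf K$ be a maximal compact subgroup of $\mathbf G$. We first prove a statement about arbitrary sequences of $\mathbf K$-invariant inner products.

\begin{prop}\label{limit}
Let $X$ be a projective $\mathbf G$-spherical variety, $L$ a very ample $\mathbf G$-linearized line bundle, and $H_i$ a sequence of $\mathbf K$-invariant Hermitian inner products on $E=H^0(X,L)$. Let $\Phi_i:X\to\mathbb P^N$ be embeddings given by $H_i$-orthonormal bases. Suppose that $[\Phi_i(X)]\to[Y]$ in $\mathbf{Hilb}$, where $Y$ is a normal variety. Then $Y$ is isomorphic to the center of the torus $\mathbb C^*$-degeneration of $(X,L)$ induced by some $\Lambda\in\mathcal V\cap\mathfrak N$, and this center is $\mathbf G$-spherical.
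\end{prop}

\begin{proof}
By Lemma \ref{mf}, $E=V_1\oplus\dots\oplus V_r$ with pairwise non-isomorphic irreducible summands. Choose a $\mathbf K$-invariant inner product and an orthonormal basis on each $V_j$, and let $H$ be the orthogonal sum of these inner products. The resulting basis of $E$ embeds $X$ in $\mathbb P^N$, where $\mathbf G$ acts by block diagonal matrices. The torus $(\mathbb C^*)^r$ acts by scaling the $r$ blocks of coordinates, and it commutes with $\mathbf G$.

Write $H_i=H(A_i\,\cdot\,,\cdot)$. The operator $A_i$ is positive and commutes with $\mathbf K$. Since $\mathbf K$ is Zariski dense in $\mathbf G$, it commutes with $\mathbf G$. By Schur's lemma, it acts on $V_j$ as a scalar $e^{2u_i^j}$, for some $u_i=(u_i^1,\dots,u_i^r)\in\mathbb R^r$. Multiplying the basis of each $V_j$ by $e^{-u_i^j}$, we get an $H_i$-orthonormal basis of $E$. The corresponding image of $X$ is $e^{-u_i}\cdot X$.

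This image differs from $\Phi_i(X)$ by an element of the compact group ${\rm U}(N+1)$. After passing to a subsequence and replacing $Y$ by a unitary translate, we therefore have
\begin{align}\label{convergence}
e^{-u_i}\cdot[X]\longrightarrow[Y]\quad\text{in }\mathbf{Hilb}\subset\mathbb P(W).
\end{align}
Lemma \ref{orbit} gives $b\in\mathbb R^r$ and $\xi\in\mathbb Z^r$ with
$$\lim_{z\to0}z^\xi\cdot[X]=[e^{b}\cdot Y].$$
The variety $e^b\cdot Y$ is normal and the 1-PS $z^\xi$ commutes with $\mathbf G$. By Lemma \ref{family}, $e^b\cdot Y$ is the center of a $\mathbf G$-equivariant $\mathbb C^*$-degeneration of $(X,L)$. Proposition \ref{center} now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{compact}, $X_\infty$ is a $\mathbb Q$-Fano variety with a (singular) KR soliton. By Theorem \ref{unique}, this variety is unchanged if we replace $\omega_0$ by its average over $\mathbf K$. So we may assume that $\omega_0$ is $\mathbf K$-invariant.

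Take $l$ and $t_i$ as in Theorem \ref{compact}, and give $L=K_X^{-l}$ its canonical linearization. The inner products $H_{t_i}$ are $\mathbf K$-invariant by Lemma \ref{invariant}. Thus Proposition \ref{limit} applies, with $Y\cong X_\infty$. It identifies $X_\infty$ with the $\mathbf G$-spherical center $\mathcal X_0$ of the torus $\mathbb C^*$-degeneration induced by some $\Lambda\in\mathcal V\cap\mathfrak N\subset\mathcal V_{\mathbb R}$. This degeneration is special because $X_\infty$ is $\mathbb Q$-Fano.

Finally, the $\mathbf G$-action on $X_\infty$ obtained in this way is the limit of the actions along the invariant flow. Indeed, the embeddings in \eqref{convergence} are all equivariant for one linear action of $\mathbf G$ on $\mathbb P^N$, and the isomorphism $e^b:Y\to\mathcal X_0$ commutes with that action.
\end{proof}

\begin{rem}
Along the flow, $u_i^j=\log\|s\|_{H_{t_i}}$ for any $H$-unit vector $s\in V_j$. By \eqref{round}, the weights of the 1-PS can be taken to be $\xi_i=u_i+O(1)$, for any large $i$ in the subsequence. So $\xi_i/t_i$ tends to the growth rates of the $L^2$-norms. By \cite[Section 3]{CSW}, with the normalization of $h_t$ chosen there, these rates exist and define the degeneration generated by the soliton vector field. This agrees with the description of $\Lambda$ as a perturbation of that field in \cite[Remark 1.2]{WZ}. The proof above does not use the existence of the growth rates.
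\end{rem}

\end{document}
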